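\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[headings]{fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{mainthm}{Main Theorem}
\newcommand{\Hilb}{\operatorname{Hilb}}
\newcommand{\Mat}{\operatorname{Mat}}
\newcommand{\Fitt}{\operatorname{Fitt}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fj}{\mathfrak j}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\eps}{\varepsilon}

\title[Irrational growth of Hilbert schemes]{Hilbert schemes of singular surfaces can grow at irrational rates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The motivic Hilbert zeta function is rational for a reduced curve and is an explicit product for a smooth surface. We show that for a singular surface even its rate of growth can be irrational: there is a normal complete intersection $X$ with $\dim\Hilb^n(X)=\sigma n+O(\sqrt n)$ and $\sigma\notin\mathbb Q$. Over every finite field we also find a reduced surface whose point-counting Hilbert zeta function has transcendental radius of convergence.
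\end{abstract}
\maketitle

\section{Introduction}

For a variety $X$ over a field $k$, consider the \emph{motivic Hilbert zeta function}
\[
Z^{\Hilb}_X(t)=\sum_{n\ge0}[\Hilb^n(X)]\,t^n\ \in\ K_0(\mathrm{Var}_k)[[t]].
\]
Bejleri, Ranganathan and Vakil \cite{BRV} proved that it is rational when $X$ is a reduced curve, and proposed singular surfaces as the next case. Behind their theorem is a stabilization of the punctual Hilbert schemes, whose dimensions are eventually constant.

For a smooth surface, rationality is replaced by G\"ottsche's product formula \cite{G90,G01}, and $\dim\Hilb^n(X)=2n$. For a normal surface the dimension still grows linearly. Its slope is the most basic invariant of $Z^{\Hilb}_X(t)$, as it measures the radius of convergence for the dimension filtration. One might hope that some periodicity of the Hilbert schemes makes at least this number rational. Our main result is that this fails.

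\begin{mainthm}
Let $k$ be an algebraically closed field. There are a normal projective complete intersection surface $X$ over $k$, with one singular point, and an irrational number $\sigma$ such that
\[
\dim\Hilb^n(X)=\sigma n+O(\sqrt n).
\]
One can take $X\subset\mathbb P^{602}$ and $\sigma=200^{598}\,(22+\sqrt7)/3$.
\end{mainthm}

For $X=\operatorname{Spec}B$ over $\mathbb F_q$, counting points and putting $t=q^{-s}$ turns $Z^{\Hilb}_X(t)$ into the ideal zeta function $\sum_I|B/I|^{-s}$. Here there is a much smaller example, which is not normal.

\begin{theorem}\label{thm:finite}
Let $K\ge18$. Let $B\subset\mathbb F_q[x,y]^{K+1}$ be the ring of tuples $(f_0,\dots,f_K)$ with $f_0(0)=f_1(0)$ and $f_1\equiv\dots\equiv f_K\bmod(x,y)^2$. The ideal zeta function of $B$ has abscissa of convergence
\[
\sigma=\tfrac13\bigl(K+1+\sqrt{K^2-K+1}\bigr)\notin\mathbb Q.
\]
\end{theorem}

By the Gelfond--Schneider theorem, the radius of convergence $q^{-\sigma}$ is transcendental. Segal \cite{Segal} showed that a finitely generated commutative ring has polynomial ideal growth exactly when its dimension is at most two. For rings additively isomorphic to $\mathbb Z^d$, the abscissa is rational by work of du Sautoy and Grunewald \cite{dSG}. We know of no earlier finitely generated commutative ring with irrational abscissa.

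Previous work on singular surfaces has mostly concerned quotient singularities and cones. Gyenge, N\'emethi and Szendr\H{o}i \cite{GNS} and Nakajima \cite{Nak} computed the Euler characteristics of the Hilbert schemes of rational double points, and Zheng \cite{Zheng} proved that these schemes are irreducible. Mir\'o-Roig and Pons-Llopis \cite{MP} found reducible Hilbert schemes on cones. If $e$ is the largest multiplicity on a normal surface, then
\[
\max(2,e/2)\,n-O(\sqrt n)\le\dim\Hilb^n(X)\le\max(2,e)\,n.
\]
The lower bound comes from Iarrobino's ideals between $\fm^i$ and $\fm^{i+1}$ \cite{Iar}. The upper bound comes from punctual Quot schemes of the plane \cite{EL}; see \cite{JKMRS} for a recent product formula for Quot schemes of smooth surfaces. To prove irrationality we have to close this gap exactly.

Our approach is as follows. We degenerate the singularity to a union of many planes. A family of ideals is then traded for a family of square matrices presenting the dual modules. Once the linear part of a matrix is fixed, its restrictions to the different planes are close to independent, and each can be estimated on a smooth surface. What remains is a question about matrix pencils, which Kronecker's normal form answers. The slope is the maximum of a ratio of two binary quadratic forms.

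Two ideas are borrowed from probability. The passage to matrices is a geometric form of the moment computation for random cokernels in Cohen--Lenstra theory \cite{FW}. The treatment of near independence imitates the use of H\"older's inequality in \cite{Janson}.

\subsection*{Future prospects}
We do not obtain a formula for the slope of an arbitrary surface, and we do not know whether $\dim\Hilb^n(X)/n$ always converges. Our slopes are quadratic, and it would be interesting to know whether transcendental ones occur. We have not tried to minimize the embedding dimension. A normal example for Theorem~\ref{thm:finite} is also missing.

\section{Hilbert schemes and presentation matrices}

Unless stated otherwise, $k$ is algebraically closed. We write $\ell$ for length, $\hom$ for $\dim_k\operatorname{Hom}$, $\Fitt$ for the zeroth Fitting ideal, and $P^\vee$ for the $k$-dual of a finite length module. The ring $S$ is a power series ring in two variables, with maximal ideal $\fn$. Implied constants depend only on the surface.

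\subsection{Reduction to the singular point}
Let $X$ be a surface with a single singular point, whose completed local ring is $(R,\fm)$. Write $\Hilb^n(R)$ for the projective scheme of colength $n$ ideals. Separating the part of a subscheme at the singular point and using \cite{Fog}, we get
\begin{equation}\label{eq:local}
\dim\Hilb^n(X)=\max_{0\le i\le n}\bigl(\dim\Hilb^i(R)+2(n-i)\bigr).
\end{equation}

We use standard facts about the mixed multiplicity $(\fa\cdot\fb)$ of finite colength ideals in a two-dimensional local ring \cite[Chapters 14 and 17]{HS}. It is symmetric and additive in products, and it does not increase when an ideal is enlarged. For a reduced ring it is the sum of the contributions of the two-dimensional components. For a Cohen--Macaulay ring it is the least colength of an ideal $(a,b)$ with $a\in\fa$ and $b\in\fb$. We put $e(\fa)=(\fa\cdot\fa)$. For large $i$ and $j$, the colength of $\fa^i\fb^j$ is a polynomial with quadratic part $e(\fa^i\fb^j)/2$ \cite{Bha}.

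An ideal $\fa\subset S$ has multiplicities $a_p$ at the infinitely near points $p$. The one at the origin is the order of $\fa$, and it bounds all the others. The formulas of Noether and Hoskin--Deligne give
\begin{equation}\label{eq:noether}
(\fa\cdot\fb)=\sum_pa_pb_p,\qquad 2\,\ell(S/\fa)\ge\sum_pa_p(a_p+1).
\end{equation}

\subsection{From submodules to matrices}
Let $(\Lambda,\fm)$ be a finite-dimensional local $k$-algebra and $W$ a finite $\Lambda$-module. For $A\in\Mat_r(\Lambda)$, a homomorphism $\coker A\to W$ is a row $\varphi\in W^r$ with $\varphi A=0$. We apply this to complete local rings by truncating at a sufficiently high power of the maximal ideal.

\begin{lemma}\label{lem:pairs}
Fix an ideal $\fj\subset\Lambda$, a matrix $A_0\in\Mat_r(\Lambda)$ and a submodule $P\subset W$. Consider the pairs $(A,\varphi)$ such that $A\in A_0+\Mat_r(\fj)$, $\varphi A=0$, and the entries of $\varphi$ generate $P$. If there are any, they form a variety of dimension
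\[
\dim\Mat_r(\fj)+\hom(\coker A_0,P/\fj P).
\]
\end{lemma}

\begin{proof}
If $\varphi$ generates $P$, then $A'\mapsto\varphi A'$ maps $\Mat_r(\fj)$ onto $(\fj P)^r$. So $A$ exists exactly when $\varphi A_0\in(\fj P)^r$, and it then ranges over an affine subspace of codimension $r\ell(\fj P)$. The admissible $\varphi$ form an open subset of a vector space of dimension $r\ell(\fj P)+\hom(\coker A_0,P/\fj P)$.
\end{proof}

\subsection{Pencils}
A \emph{pencil} is a matrix of linear forms in $x,y$, or equivalently a representation of the Kronecker quiver. We use the classification of these representations and their homomorphisms \cite[VIII.7]{ARS}. An $r\times r$ pencil is a direct sum of $u$ blocks of shape $j\times(j-1)$, equally many blocks of shape $j\times(j+1)$, and \emph{regular} blocks. Here $j$ varies with the block. A regular block has shape $j\times j$ and determinant $l^j$, and the point $l=0$ of $\mathbb P^1$ is its eigenvalue.

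Let $m$ be the total size of the regular blocks. Let $\eps$ be the sum of $\min(j,j')$ over all ordered pairs of regular blocks with the same eigenvalue. The next estimate is contained in the codimension formula of \cite{DE}.

\begin{lemma}\label{lem:end}
The endomorphism algebra of the pencil has dimension at least $ru+u^2+um+\eps$. The $r\times r$ pencils with given $u,m,\eps$ have codimension at least $ru+u^2+um+\eps-r$.
\end{lemma}

\begin{proof}
The three kinds of blocks have total dimension vectors $v_1=(a,a+u)$, $v_3=(c+u,c)$ and $v_2=(m,m)$, where $a+c+m+u=r$. The Euler form is $\langle v,v'\rangle=ii'+jj'-2ij'$ for $v=(i,j)$ and $v'=(i',j')$, and it is a lower bound for $\hom$. It gives
\[
\langle v_1,v_1\rangle=\langle v_3,v_3\rangle=u^2,\quad
\langle v_1,v_2\rangle=\langle v_2,v_3\rangle=um,\quad
\langle v_1,v_3\rangle=u(r-m-u).
\]
The regular part has an endomorphism algebra of dimension $\eps$. Adding proves the first claim. The space of pencils and the group $\mathrm{GL}_r\times\mathrm{GL}_r$ have the same dimension, so this is also a bound for the codimension of an orbit. The orbits depend on at most $r$ eigenvalues and finitely many discrete choices.
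\end{proof}

\begin{lemma}\label{lem:hom}
Let $U$ be the cokernel over $S/\fn^2$ of an $r\times r$ pencil with invariants $u,\eps$. Let $U'$ be an $S/\fn^2$-module minimally generated by $\tau$ elements. Suppose that $\Fitt_SU'\supset\fb^h$, where $\fb\subset S$ has finite colength and order $o$. Then $\tau\le ho$, and both $\hom(U,U')$ and $\hom(U',U)$ are at most
\[
u\tau+hro+h\sqrt{\eps\,(e(\fb)-o^2)}.
\]
\end{lemma}

\begin{proof}
The indecomposable $S/\fn^2$-modules are the cokernels $\mathsf P_j$, $\mathsf R_j$, $\mathsf I_j$ of the blocks with $j\ge1$ rows and with $j-1$, $j$, $j+1$ columns. Their radicals have lengths $j+1$, $j$, $j-1$. Their Fitting ideals are
\[
\fn^{j+1},\qquad(l^j)+\fn^{j+1},\qquad\fn^j.
\]
The mixed multiplicity of two of these ideals is the product of their orders, except that regular blocks of sizes $i,j$ with the same eigenvalue contribute an extra $\min(i,j)$.

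A homomorphism consists of a map of the Kronecker representations $U/\fn U\rightrightarrows\fn U$ and an arbitrary linear map $U/\fn U\to\fn U'$. This gives the following values of $\hom$, where $\delta=1$ if the eigenvalues agree and $\delta=0$ otherwise:
\[
\begin{array}{c|ccc}
&\mathsf P_j&\mathsf R_j&\mathsf I_j\\ \hline
\mathsf P_i&i(j+1)+(j-i+1)_+&(i+1)j&(i+1)j-1\\
\mathsf R_i&i(j+1)&ij+\delta\min(i,j)&ij\\
\mathsf I_i&i(j+1)&ij&i(j-1)+(i-j+1)_+
\end{array}
\]
Each entry is at most the mixed multiplicity of the two Fitting ideals, and the top left entry is strictly smaller.

Let $U'$ have $u'$ summands of type $\mathsf P$. Then $\fc=\Fitt U'$ has order $\tau+u'\le ho$. We can write $\Fitt U=\fn^u\fa$, where $\fa$ has order $r$ and $e(\fa)=r^2+\eps$. Both $\hom$'s are therefore at most
\[
(\fn^u\fa\cdot\fc)-uu'=u\tau+(\fa\cdot\fc)\le u\tau+h(\fa\cdot\fb).
\]
Now use \eqref{eq:noether}, with the Cauchy--Schwarz inequality at the points other than the origin.
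\end{proof}

\section{The geometry of the surfaces}

\subsection{A union of planes}
Fix integers $\alpha\ge3$ and $b\ge2$, and put
\[
N=3b,\qquad M=b^{N-2},\qquad h=(\alpha+1)^2M/b.
\]
Give $x,y$ weight $1$ and $z_1,\dots,z_N$ weight $2$. Let $V$ be the span of $x^2,xy,y^2,z_1,\dots,z_N$. Choose general elements $\lambda_{j,i}\in V$ and set
\[
F_1=x\prod_{i=1}^{\alpha}\lambda_{1,i},\qquad
F_2=y\prod_{i=1}^{\alpha}\lambda_{2,i},\qquad
F_j=\prod_{i=1}^{b}\lambda_{j,i}\quad(3\le j\le N).
\]
Let $R_0=k[[x,y,z_1,\dots,z_N]]/(F_1,\dots,F_N)$, and let $\fj$ be the ideal generated by $V$. Thus $R_0/\fj=k[x,y]/(x,y)^2$.

A \emph{plane} $\pi$ is a choice of one factor from each $F_j$. The quotient $S_\pi$ of $R_0$ by the chosen factors is a power series ring in two variables. There are three types.
\begin{enumerate}
\item[(I)] For $\alpha^2M$ planes neither $x$ nor $y$ is chosen. Then $S_\pi=k[[x,y]]$ and $\fj S_\pi=\fn^2$.
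\item[(II)] For $\alpha M$ planes only $x$ is chosen, and for $\alpha M$ planes only $y$. Calling the other variable $w$, we have $S_\pi=k[[w,z]]$ and $\fj S_\pi=(w^2,z)$, with $z$ of weight $2$.
\item[(III)] For $M$ planes both are chosen. Then $\fj S_\pi=\fn$.
\end{enumerate}
The unchosen $\lambda_{j,i}$ restrict to general elements of weight $2$ in $S_\pi$. So the product of all unchosen factors is nonzero and squarefree in $S_\pi$. In particular $R_0$ is a reduced complete intersection whose components are the planes.

\begin{lemma}\label{lem:indep}
The planes can be partitioned into $h$ classes so that, for each class $\mathcal C$, the map $\fj\to\bigoplus_{\pi\in\mathcal C}\fj S_\pi$ is surjective.
\end{lemma}

\begin{proof}
Let $\mathbb Z/b$ shift simultaneously the indices of the factors chosen from $F_3,\dots,F_N$, and take the orbits as classes. The $b$ planes of a class share their factors from $F_1$ and $F_2$, and share no others. Modulo the two common factors, $V$ becomes a space $V'$ of dimension at least $N$. The weight $2$ part of each $S_\pi$ has dimension at most $3$, and it is the quotient of $V'$ by general elements that are not used for the other planes of the class. As $3b\le\dim V'$, the space $V'$ surjects onto the direct sum of these quotients. That direct sum generates the $R_0$-module $\bigoplus\fj S_\pi$.
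\end{proof}

\subsection{The slope}
Define quadratic forms
\begin{align*}
E(r,u)&=r^2+ru+u^2,\\
Q(r,u)&=e(\fm^{r-u}\fj^u)=M\bigl(\alpha^2(r+u)^2+2\alpha(r^2+u^2)+r^2\bigr),
\end{align*}
where the multiplicity is computed plane by plane for $0\le u\le r$. Let $\sigma$ be the maximum of $Q/2E$ on $\mathbb R^2\setminus\{0\}$.

We have $Q/M=(\alpha+1)^2E+Dru-u^2$ with $D=\alpha^2-2\alpha-1$. For any integer $D\ge1$, the maximum $\eta$ of $(Dru-u^2)/E$ is the larger root of $4\eta(\eta+1)=(D-\eta)^2$:
\begin{equation}\label{eq:eta}
\eta=\tfrac13\bigl(2\sqrt{D^2+D+1}-D-2\bigr).
\end{equation}
It is irrational, since $D^2<D^2+D+1<(D+1)^2$. It is attained at $u/r=2\eta/(D-\eta)$, and this ratio lies in $(0,1)$ because $0<3\eta<D$. Hence $\sigma=M((\alpha+1)^2+\eta)/2$ is irrational.

Put $\theta=h/\sigma$, so that $\theta<2/b$. From now on we take $b$ so large that
\begin{equation}\label{eq:b}
(\alpha+1)^2M\le2\sigma(1-\theta)^2.
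\end{equation}
This implies
\begin{equation}\label{eq:b2}
(\alpha^2+\alpha)M\le2(\sigma-h-2),\qquad\alpha M\le\sigma.
\end{equation}
For $\alpha=3$ we get $\sigma=M(22+\sqrt7)/3$, and $b=200$ satisfies \eqref{eq:b}.

\subsection{Smoothing the double curves}
Take $L$ large. Let $G_j$ be a general sum of ordinary forms of degrees $L$ and $L+1$ in $x,y,z_1,\dots,z_N$. Let $X\subset\mathbb P^{N+2}$ be cut out by the homogenizations of the $F_j+G_j$. The forms of these two degrees embed $\mathbb P^{N+2}\setminus\{0\}$, so by Bertini's theorem $X\setminus\{0\}$ is a smooth surface. Thus $X$ is a normal complete intersection. Let $R$ be its completed local ring at $0$.

Scale the variables according to their weights. Since $F_j$ is weighted homogeneous and $G_j$ has higher weight, we get a family over $\mathbb A^1$ with special fiber $R_0$ and all other fibers isomorphic to $R$. The relative punctual Hilbert scheme is projective over $\mathbb A^1$. By semicontinuity,
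\begin{equation}\label{eq:semi}
\dim\Hilb^n(R)\le\dim\Hilb^n(R_0).
\end{equation}
An ideal of colength less than $L$ is unchanged when its generators are perturbed in order at least $L$. Applying this to the ideals $(F_1,\dots,F_N,f,g)$ and their perturbations shows that $\fm$ and $\fj$ have the same mixed multiplicities in $R$ as in $R_0$. So $R$ has the same form $Q$.

\begin{proposition}\label{prop:lower}
There is a $c>0$ such that, for every large integer $\kappa$, some $n=c\kappa^2+O(\kappa)$ satisfies $\dim\Hilb^n(R)\ge\sigma n-O(\kappa)$.
\end{proposition}

\begin{proof}
Let $Q/2E$ be maximal at $(r_0,u_0)$, with $0<u_0<r_0$. At this point $\nabla Q=2\sigma\nabla E$. Round $\kappa(r_0,u_0)$ to an integer vector $(r,u)$, and round $\kappa(r_0,u_0)/\sigma$ to $(i,j)$. Put $J=\fm^{i-j}\fj^j$. The ideals $\fm J$ and $\fj J$ correspond in the same way to $(i+1,j)$ and $(i+1,j+1)$. Therefore
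\begin{gather*}
\ell(R/J)=E(r,u)/\sigma+O(\kappa),\\
v_1:=\ell(J/\fm J)=2r+u+O(1),\qquad v_2:=\ell(\fm J/\fj J)=r+2u+O(1).
\end{gather*}

Let $W=(J/\fj J)^\vee$ and $W_1=(J/\fm J)^\vee$. The maximal ideal acts on $W$ through two maps $x,y\colon W/W_1\to W_1$. Choose a subspace $W'\subset W/W_1$ of dimension $u$. Then choose a subspace $W''\subset W_1$ of dimension $r+u$ containing $xW'+yW'$, and a lift of $W'$ to $W/W''$. These data define distinct submodules of $W$, and so distinct ideals of colength $n=\ell(R/J)+r+2u$. The number of parameters is at least
\[
u(v_2-u)+(r-u)(v_1-r-u)+u(v_1-r-u)=E(r,u)+O(\kappa).\qedhere
\]
\end{proof}

\section{Colength--multiplicity bounds}

This section collects the estimates for the upper bound. The first is an asymptotic inequality of the kind studied by Lech and Mumford \cite{Mum}.

\begin{lemma}\label{lem:lech}
The ring $R_0$ has a filtration whose successive quotients are cyclic $S_\pi$-modules, one for each plane. If $I\subset R_0$ has colength $n$ and $\fc_\pi\supset IS_\pi$ are ideals, then
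\[
\sum_\pi e(\fc_\pi)\le2n+O(\sqrt n).
\]
\end{lemma}

\begin{proof}
Order the factors of each $F_j$, and order the planes lexicographically. Let $g_\pi$ be the product, over all $j$, of the factors of $F_j$ that precede the chosen one. Filter $R_0$ by the ideals $(g_{\pi'}:\pi'\ge\pi)$. A chosen factor of $\pi$ multiplies $g_\pi$ to zero or to a later $g_{\pi'}$. This proves the first claim.

Each later $g_{\pi'}$ vanishes in $S_\pi$. Hence
\[
n\ge\sum_\pi\ell\bigl((g_\pi,\fc_\pi)/\fc_\pi\bigr)=\sum_\pi\Bigl(\ell(S_\pi/\fc_\pi)-\ell\bigl(S_\pi/(g_\pi,\fc_\pi)\bigr)\Bigr).
\]
Let $a_{\pi,p}$ be the multiplicities of $\fc_\pi$. The last length is at most the intersection number of $g_\pi$ with a general element of $\fc_\pi$, which is $\sum_pa_{\pi,p}\operatorname{mult}_p(g_\pi)$. Reverse all the orders to get elements $g'_\pi$, and add the two inequalities. By \eqref{eq:noether},
\[
2n\ge\sum_\pi\sum_pa_{\pi,p}\bigl(a_{\pi,p}+1-\operatorname{mult}_p(g_\pi g'_\pi)\bigr).
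\]
The product $g_\pi g'_\pi$ of the unchosen factors defines a fixed reduced curve. Its multiplicity exceeds $1$ at only finitely many $p$. Since $a_{\pi,p}^2\le e(\fc_\pi)$, the sum $\Sigma=\sum e(\fc_\pi)$ satisfies $2n\ge\Sigma-O(\sqrt\Sigma)$.
\end{proof}

Next we count modules on a single plane $S=k[[w,z]]$. For a finite $k[[w]]$-module $Y$, put $\tau_j(Y)=\ell(w^{j-1}Y/w^jY)$. We fix the Jordan form of one variable, as in \cite{FF}.

\begin{lemma}\label{lem:quot}
The quotients $C$ of $S^h$ of length $d$ with $\tau_j(\ker z|_C)=\tau_j$ for $j=1,2$ form a family of dimension at most $hd-(\tau_1^2+\tau_2^2)/2$.
\end{lemma}

\begin{proof}
Fix the nilpotent operator $z$ on $k^d$, for which there are finitely many choices up to conjugacy. Let $\mathfrak z$ be its centralizer algebra. A quotient is given by an element $w\in\mathfrak z$ and $h$ generating vectors, modulo a free action of $\mathfrak z^\times$. So it suffices to show that the allowed $w$ have codimension at least $(\tau_1^2+\tau_2^2)/2$ in $\mathfrak z$.

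Restriction to $\ker z\cong k^s$ maps $\mathfrak z$ onto a parabolic subalgebra $\mathfrak p$, which we may assume contains the upper triangular matrices. The nilpotent orbit with invariants $\tau_1,\tau_2,\dots$ has dimension $s^2-\sum\tau_j^2$. Every nilpotent orbit meets the upper triangular matrices in half its dimension \cite{Spa}. The closure of our orbit therefore meets them in codimension at least $\sum\tau_j^2/2$. Each component of the intersection of this closure with $\mathfrak p$ contains $0$, so its codimension in $\mathfrak p$ is at least as large.
\end{proof}

\begin{lemma}\label{lem:sub}
Let $\fb=(f,g)\subset S$ have finite colength $e$. Every submodule $P\subset(S/\fb)^h$ satisfies $\Fitt P\supset\fb^h$. The submodules with $\tau_j(P/zP)=\tau_j$ for $j=1,2$ form a family of dimension at most
\[
(h^2e-\tau_1^2-\tau_2^2)/2+h(\tau_1+\tau_2).
\]
\end{lemma}

\begin{proof}
The module $S/\fb$ is self-dual, so $P^\vee$ has a resolution $0\to S^a\to S^{a+h}\to S^h$. The dual complex resolves $P$. The maximal minors of the two matrices generate $\Fitt P$ and $\Fitt P^\vee$. Up to signs and order, these two vectors of minors are proportional, since both are Pl\"ucker coordinates of the same subspace. Neither vector has a common factor. Hence $\Fitt P=\Fitt P^\vee\supset\fb^h$.

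If $\ell(P)\le he/2$, apply Lemma~\ref{lem:quot} to $C=P^\vee$, for which $\ker z|_C=(P/zP)^\vee$. Otherwise apply it to $C=(S/\fb)^h/P$. If $P'\subset S^h$ is the preimage of $P$, then $P'/zP'\cong\ker z|_C\oplus k[[w]]^h$ surjects onto $P/zP$. So $\tau_j(\ker z|_C)\ge\tau_j-h$.
\end{proof}

Finally, we record two numerical inequalities.

\begin{lemma}\label{lem:num}
Let $h>0$, $\sigma>h+2$ and $\theta=h/\sigma$. All variables below are nonnegative. Put $\sigma'=\sigma$ if $u\ge\theta(r+u)$, and $\sigma'=\sigma-h$ otherwise.
\begin{enumerate}
\item If $\xi\le o$ and $o^2\le e$, then
\begin{multline*}
\frac h2(e-\xi^2)+ro+u\xi+\sqrt{\eps(e-o^2)}\\
\le\frac{(r+u)^2}{2\sigma'}+\frac{\eps}{2(\sigma-h-2)}+\frac{\sigma-2}2e+o^2.
\end{multline*}
\item If $r\xi_1+\rho\xi_2\le ro+\rho o'$ and $o^2+o'^2\le e$, then
\[
\frac h2(e-\xi_1^2-\xi_2^2)+r\xi_1+\rho\xi_2\le\frac{r^2+\rho^2}{2\sigma}+\frac{\sigma-2}2e+o^2+o'^2.
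\]
\end{enumerate}
\end{lemma}

\begin{proof}
We repeatedly use $ab\le a^2/2c+cb^2/2$.

(1) The square root is at most $\eps/(2(\sigma-h-2))+(\sigma-h-2)(e-o^2)/2$. With $\nu=r+u$, it remains to prove
\[
\frac h2(o^2-\xi^2)+ro+u\xi\le\frac{\nu^2}{2\sigma'}+\frac{\sigma o^2}2.
\]
When $\sigma'=\sigma-h$, this follows from $ro+u\xi\le\nu o$. When $u\ge\theta\nu$, we have
\[
ro+u\xi\le\theta\nu\xi+(1-\theta)\nu o
\le\Bigl(\frac{\theta\nu^2}{2\sigma}+\frac{h\xi^2}2\Bigr)+\Bigl(\frac{(1-\theta)\nu^2}{2\sigma}+\frac{(\sigma-h)o^2}2\Bigr).
\]

(2) Start from $r\xi_1+\rho\xi_2\le\theta(r\xi_1+\rho\xi_2)+(1-\theta)(ro+\rho o')$ and estimate the four products in the same way. With $e^\flat=o^2+o'^2$, the left side of (2) is then at most $(r^2+\rho^2)/2\sigma+\sigma e^\flat/2+h(e-e^\flat)/2$. Finally, $h<\sigma-2$.
\end{proof}

\section{The upper bound}

\begin{theorem}\label{thm:upper}
We have $\dim\Hilb^n(R_0)\le\sigma n+O(\sqrt n)$.
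\end{theorem}

\begin{proof}
For an ideal $I$, let $o_\pi$ be the order of $IS_\pi$. On a plane of type (II), let $o'_\pi$ be its multiplicity at the second base point of $(w^2,z)$. Equivalently, $o_\pi+o'_\pi$ is the least weight occurring in an element of $IS_\pi$. On the other planes put $o'_\pi=0$. Set $e^\flat_\pi=o_\pi^2+o_\pi'^2$. Consider an irreducible family of colength $n$ ideals, of dimension $d$, on which all these numbers are constant. By Lemma~\ref{lem:lech}, $o_\pi=O(\sqrt n)$.

\smallskip
\emph{Step 1: fixing two elements of the ideal.}
The ideal $\fc_\pi=\fn^{o_\pi-o'_\pi}(\fj S_\pi)^{o'_\pi}$ contains $IS_\pi$ and has multiplicity $e^\flat_\pi$. Let $J$ be the intersection of the preimages of the $\fc_\pi$ in $R_0$. It contains every $I$ in the family. By Lemma~\ref{lem:lech}, its colength $n_J$ satisfies $2n_J\ge\sum e^\flat_\pi-O(\sqrt n)$.

Two general elements $f,g\in I$ generate an ideal $\fb$ with the same numbers $o_\pi,o'_\pi$ as $I$, and $f$ has order $o_\pi$ on each plane. Putting $e_\pi=\ell(S_\pi/\fb S_\pi)$, the same lemma gives
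\begin{equation}\label{eq:e}
\ell(R_0/\fb)=\sum_\pi e_\pi\le2n+O(\sqrt n).
\end{equation}
These conditions are open in $J\times J$. Since $I\times I$ has codimension $2(n-n_J)$ in $J\times J$, some such pair lies in a subfamily of ideals of dimension $d'\ge d-2(n-n_J)$. Fix this pair. Then
\begin{equation}\label{eq:step1}
d\le d'+2n-\sum_\pi e_\pi^\flat+O(\sqrt n).
\end{equation}

\smallskip
\emph{Step 2: passing to matrices.}
The modules $P=(R_0/I)^\vee$ form a $d'$-dimensional family of submodules of $W=(R_0/\fb)^\vee$. We may assume that they all have the same minimal number $r$ of generators. The socle of $R_0/I$ is a quotient of an ideal of $R_0/(f)$. This ring is Cohen--Macaulay of dimension one and multiplicity $\sum o_\pi$, so $r\le\sum o_\pi=O(\sqrt n)$.

Apply Lemma~\ref{lem:pairs} with the maximal ideal and the zero matrix. Each $P$ accounts for a set of pairs $(A,\varphi)$ of dimension $\dim\Mat_r(\fm)+r^2$. Now project to $A$. We find an irreducible locally closed $\mathcal A\subset\Mat_r(\fm)$, on which $H=\hom(\coker A,W)$ is constant, such that
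\[
d'\le H-r^2-\codim\mathcal A.
\]
Shrink $\mathcal A$ so that the numbers $H_\pi=\ell(\coker A\otimes S_\pi/\fb S_\pi)$ are constant, as well as the invariants $u,m,\eps$ of the pencil $A\bmod\fj$. We have $H=\ell(\coker A\otimes R_0/\fb)$, so the filtration of Lemma~\ref{lem:lech} gives $H\le\sum H_\pi$.

Fix a pencil $A_0$ in the image of $\mathcal A$. Let $c_1$ be the codimension of its fiber in $A_0+\Mat_r(\fj)$. Let $c_\pi$ be the codimension of the image of that fiber in $A_0+\Mat_r(\fj S_\pi)$. By Lemma~\ref{lem:indep}, $c_1\ge\sum_{\pi\in\mathcal C}c_\pi$ for each of the $h$ classes. Hence $c_1\ge\frac1h\sum_\pi c_\pi$. With Lemma~\ref{lem:end}, we obtain
\begin{equation}\label{eq:step2}
d'\le\sum_\pi\Bigl(H_\pi-\frac{c_\pi}h\Bigr)-E(r,u)-um-\eps+O(\sqrt n).
\end{equation}

\smallskip
\emph{Step 3: one plane at a time.}
Fix $\pi$, and drop it from the notation for $S,o,o',e$. Consider the pairs consisting of a matrix $A\in A_0+\Mat_r(\fj S)$ and a homomorphism $\coker A\to(S/\fb S)^h$. Because $S/\fb S$ is self-dual, they form a set of dimension at least $\dim\Mat_r(\fj S)-c_\pi+hH_\pi$.

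Sort these pairs by the image of the homomorphism. By Lemmas~\ref{lem:pairs} and~\ref{lem:sub}, some submodule $P\subset(S/\fb S)^h$ satisfies
\begin{equation}\label{eq:step3}
H_\pi-\frac{c_\pi}h\le\frac h2(e-\xi_1^2-\xi_2^2)+\frac1h\hom(\coker A_0,P/\fj P)+O(\sqrt n),
\end{equation}
where $\xi_j=\tau_j/h$ and $\tau_j=\tau_j(P/zP)$. For the error term we used $\tau_2\le\tau_1\le ho$. This holds because $\fn^{\tau_1}=\Fitt(P/\fn P)$ contains $\fb^h$.

In type (I), Lemma~\ref{lem:hom} bounds the middle term of \eqref{eq:step3} by $u\xi_1+ro+\sqrt{\eps(e-o^2)}$.

In type (II), $A_0$ restricts to $w$ times a constant matrix, of corank $\rho$ say. Modulo $\fj$ its cokernel is $k^{r-\rho}\oplus(S/\fj S)^\rho$, while $P/\fj P\cong k^{\tau_1-\tau_2}\oplus(S/\fj S)^{\tau_2}$. The space of homomorphisms between these modules has dimension $r\tau_1+\rho\tau_2$. This is also the mixed multiplicity of their Fitting ideals $\fn^{r-\rho}(\fj S)^\rho$ and $\fn^{\tau_1-\tau_2}(\fj S)^{\tau_2}$. The second ideal contains $\fb^h$, so $r\xi_1+\rho\xi_2\le ro+\rho o'$.

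In type (III), the space of homomorphisms has dimension $r\tau_1$, and the same conclusions hold with $\rho=0$.

Lemma~\ref{lem:num} now gives
\[
H_\pi-\frac{c_\pi}h\le\Psi_\pi+\frac{\sigma-2}2e_\pi+e_\pi^\flat+O(\sqrt n),
\]
where in the three types $\Psi_\pi$ is
\[
\frac{(r+u)^2}{2\sigma'}+\frac\eps{2(\sigma-h-2)},\qquad\frac{r^2+\rho^2}{2\sigma},\qquad\frac{r^2}{2\sigma}.
\]
Combining this with \eqref{eq:e}, \eqref{eq:step1} and \eqref{eq:step2}, we get
\[
d\le\sigma n+\Bigl(\sum_\pi\Psi_\pi-E(r,u)-um-\eps\Bigr)+O(\sqrt n).
\]

\smallskip
\emph{Step 4: the bracket is nonpositive.}
Let $A_0$ have $j_x$ regular blocks with eigenvalue $x=0$, and $j_y$ with eigenvalue $y=0$. The two values of $\rho$ are $u+j_x$ and $u+j_y$. We have $j_x+j_y\le m$ and $j_x^2+j_y^2\le\eps$. Therefore
\[
\sum_\pi\Psi_\pi\le\frac{Q(r,u)}{2\sigma'}+\frac{\alpha M}\sigma\,um+\frac{(\alpha^2+\alpha)M}{2(\sigma-h-2)}\,\eps.
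\]
By \eqref{eq:b2}, the last two coefficients are at most $1$. If $\sigma'=\sigma$, then $Q/2\sigma'\le E$ by the definition of $\sigma$. Otherwise $u<\theta(r+u)$, so $E=(r+u)^2-ru\ge(1-\theta)(r+u)^2$. Then \eqref{eq:b} gives
\[
Q\le(\alpha+1)^2M(r+u)^2\le2\sigma(1-\theta)E=2\sigma'E.\qedhere
\]
\end{proof}

\subsection{Conclusion of the proof of the Main Theorem}
As $\sigma>2$, Theorem~\ref{thm:upper}, together with \eqref{eq:semi} and \eqref{eq:local}, gives $\dim\Hilb^n(X)\le\sigma n+O(\sqrt n)$. For large $n$, Proposition~\ref{prop:lower} provides an $i\le n$ with $n-i=O(\sqrt n)$ and $\dim\Hilb^i(R)\ge\sigma i-O(\sqrt n)$. So \eqref{eq:local} gives the opposite inequality. The numbers in the statement come from $\alpha=3$ and $b=200$. \qed

\section{Extended example: pinched planes over a finite field}

We prove Theorem~\ref{thm:finite}. Now $k=\mathbb F_q$. Lengths, multiplicities and the invariants of pencils may be computed over $\bar k$. On the smooth locus of $\operatorname{Spec}B$, G\"ottsche's product converges for $\operatorname{Re}s>2$. So it suffices to treat the completed local ring $R\subset S^{K+1}$ at the singular point. Let $a_n$ be its number of ideals of colength $n$.

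The ideal $\fj=\fn\times(\fn^2)^K$ of $S^{K+1}$ lies in $R$, and $R/\fj=S/\fn^2$. The form $e(\fm^{r-u}\fj^u)$ is now
\[
Q=r^2+K(r+u)^2=(K+1)E+(K-1)ru-u^2.
\]
By \eqref{eq:eta} with $D=K-1$, the maximum of $Q/2E$ is the irrational number $\sigma$ of Theorem~\ref{thm:finite}. Put $h=1$ and $\theta=1/\sigma$. Since $\sigma>2K/3$ and $K\ge18$,
\begin{equation}\label{eq:K}
K+1\le2\sigma(1-\theta)^2,\qquad K\le2(\sigma-3).
\end{equation}

The construction in Proposition~\ref{prop:lower} applies unchanged. It consists of successive choices in Grassmannians and affine spaces, so $\log_qa_n\ge\sigma n-O(\sqrt n)$ for infinitely many $n$. We will show that $\log_qa_n\lesssim\sigma n$, where $\lesssim$ allows an error $O(\sqrt n\log n)$.

An ideal $I$ of colength $n$ generates an ideal $\fc=\fc_0\times\dots\times\fc_K$ of $S^{K+1}$, and $\fj\fc=\fj I\subset I\subset\fc$. Let $\fc_i$ have colength $n_i$, order $o_i$ and $\tau_i+1$ minimal generators. Then $\sum n_i\le n+O(1)$ and $\tau_i^2\le o_i^2\le e(\fc_i)\le2n_i$. There are only polynomially many choices for these numbers, so we fix them.

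\smallskip
\emph{The choices of $\fc_i$.}
The socle of $S/\fc_i$ has dimension $\tau_i$. We follow the proof of Lemma~\ref{lem:quot} with $h=1$. The number of Jordan types of $z$ and the ratio $|\mathfrak z|/|\mathfrak z^\times|$ are both $\exp O(\sqrt n)$.

Reveal the columns of a random element of $\mathfrak p$ from left to right. The $j$-th column is uniform in a space of dimension at least $j$ that contains the earlier columns. If $a-1$ earlier columns were dependent on their predecessors, the next one is dependent with probability at most $q^{-a}$. So corank $\tau_i$ has probability at most $n^{\tau_i}q^{-\tau_i^2/2}$. The base $q$ logarithm of the number of choices of $\fc_i$ is therefore $\lesssim n_i-\tau_i^2/2$.

\smallskip
\emph{The choices of $I$, given $\fc$.}
The ideal $I$ is determined by a submodule $P$ of the $S/\fn^2$-module $W=(\fc/\fj\fc)^\vee$, which has length $O(\sqrt n)$. By the proof of Lemma~\ref{lem:pairs}, a submodule with $r$ minimal generators accounts for $q^{2r^2}|\mathrm{GL}_r(k)|\ge q^{3r^2}/4$ pairs $(A,\varphi)$ with $A$ a pencil. So the number of such submodules is at most
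\[
4q^{-3r^2}\sum_Aq^{\hom(\coker A,W)}.
\]
There are $\exp O(r)$ orbits of $r\times r$ pencils. A proportion at least $\exp(-O(r))$ of the endomorphisms of a pencil are invertible. By Lemma~\ref{lem:end}, an orbit with invariants $u,\eps$ thus has at most $q^{2r^2-ru-u^2-\eps+O(r)}$ elements.

Put $U=\coker A$. The factor $i=0$ contributes $r(\tau_0+1)$ to $\hom(U,W)$, and a factor $i\ge1$ contributes $\ell(U\otimes\fc_i)$. Tensoring the resolution $0\to S^{\tau_i}\to S^{\tau_i+1}\to\fc_i\to0$ with $U$ gives
\[
\ell(U\otimes\fc_i)=\ell(U)+\hom(P_i/\fn^2P_i,U),\qquad P_i=(S/\fc_i)^\vee.
\]
Here $\ell(U)\le3r$, and $P_i$ has $\tau_i$ minimal generators and Fitting ideal $\fc_i$. By Lemma~\ref{lem:hom}, this contribution is
\[
\lesssim u\tau_i+ro_i+\sqrt{\eps(2n_i-o_i^2)}.
\]

\smallskip
Add the two counts. Apply Lemma~\ref{lem:num} with $h=1$ and $e=2n_i$, using part (1) for $i\ge1$ and part (2) with $\rho=o'=\xi_2=0$ for $i=0$. Since $(\sigma-2)n_i+o_i^2\le\sigma n_i$, we find
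\[
\log_qa_n\lesssim\sigma n+\max_{r,u,\eps}\Bigl(\frac{Q(r,u)}{2\sigma'}+\frac{K\eps}{2(\sigma-3)}-E(r,u)-\eps\Bigr).
\]
By \eqref{eq:K} the bracket is nonpositive, as in Step 4 above. Hence $\limsup(\log_qa_n)/n=\sigma$, which proves Theorem~\ref{thm:finite}. \qed

\begin{thebibliography}{99}

\bibitem{ARS} M.~Auslander, I.~Reiten and S.~Smal\o, \emph{Representation theory of Artin algebras}, Cambridge Univ. Press, 1995.

\bibitem{BRV} D.~Bejleri, D.~Ranganathan and R.~Vakil, \emph{Motivic Hilbert zeta functions of curves are rational}, J. Inst. Math. Jussieu 19 (2020).

\bibitem{Bha} P.~B.~Bhattacharya, \emph{The Hilbert function of two ideals}, Proc. Cambridge Philos. Soc. 53 (1957).

\bibitem{DE} J.~Demmel and A.~Edelman, \emph{The dimension of matrices (matrix pencils) with given Jordan (Kronecker) canonical forms}, Linear Algebra Appl. 230 (1995).

\bibitem{dSG} M.~du Sautoy and F.~Grunewald, \emph{Analytic properties of zeta functions and subgroup growth}, Ann. of Math. 152 (2000).

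\bibitem{EL} G.~Ellingsrud and M.~Lehn, \emph{Irreducibility of the punctual quotient scheme of a surface}, Ark. Mat. 37 (1999).

\bibitem{FF} W.~Feit and N.~J.~Fine, \emph{Pairs of commuting matrices over a finite field}, Duke Math. J. 27 (1960).

\bibitem{Fog} J.~Fogarty, \emph{Algebraic families on an algebraic surface}, Amer. J. Math. 90 (1968).

\bibitem{FW} E.~Friedman and L.~Washington, \emph{On the distribution of divisor class groups of curves over a finite field}, in Th\'eorie des nombres, de Gruyter, 1989.

\bibitem{G90} L.~G\"ottsche, \emph{The Betti numbers of the Hilbert scheme of points on a smooth projective surface}, Math. Ann. 286 (1990).

\bibitem{G01} L.~G\"ottsche, \emph{On the motive of the Hilbert scheme of points on a surface}, Math. Res. Lett. 8 (2001).

\bibitem{GNS} \'A.~Gyenge, A.~N\'emethi and B.~Szendr\H{o}i, \emph{Euler characteristics of Hilbert schemes of points on simple surface singularities}, arXiv:1512.06848.

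\bibitem{HS} C.~Huneke and I.~Swanson, \emph{Integral closure of ideals, rings, and modules}, Cambridge Univ. Press, 2006.

\bibitem{Iar} A.~Iarrobino, \emph{Reducibility of the families of $0$-dimensional schemes on a variety}, Invent. Math. 15 (1972).

\bibitem{Janson} S.~Janson, \emph{Large deviations for sums of partly dependent random variables}, Random Structures Algorithms 24 (2004).

\bibitem{JKMRS} S.~Jindal, A.~Kaushik, S.~Monavari, A.~T.~Ricolfi and S.~Schlegel Mejia, \emph{Purity and Quot schemes on surfaces}, arXiv:2611.37716.

\bibitem{MP} R.~M.~Mir\'o-Roig and J.~Pons-Llopis, \emph{Reducibility of punctual Hilbert schemes of cone varieties}, Comm. Algebra 41 (2013).

\bibitem{Mum} D.~Mumford, \emph{Stability of projective varieties}, Enseign. Math. 23 (1977).

\bibitem{Nak} H.~Nakajima, \emph{Euler numbers of Hilbert schemes of points on simple surface singularities and quantum dimensions of standard modules of quantum affine algebras}, Kyoto J. Math. 61 (2021).

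\bibitem{Segal} D.~Segal, \emph{On the growth of ideals and submodules}, J. London Math. Soc. 56 (1997).

\bibitem{Spa} N.~Spaltenstein, \emph{The fixed point set of a unipotent transformation on the flag manifold}, Indag. Math. 38 (1976).

\bibitem{Zheng} X.~Zheng, \emph{Irreducibility of the Hilbert schemes of points on surfaces with Kleinian singularities}, Comm. Algebra 51 (2023).

\end{thebibliography}
\end{document}
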